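\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\code}{code}
\newcommand{\view}[1]{\langle #1\rangle}
\newcommand{\FDel}{\textsc{$\F$-Minor-Free Deletion}\xspace}
\newcommand{\coll}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}\xspace}
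\newcommand{\iocoll}{\ensuremath{\mathsf{NP}\subseteq\mathsf{io\text{-}coNP/poly}}\xspace}

\title{Obstruction Size Determines the Kernelization Complexity\\ of Hitting Forbidden Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed finite family $\F$ of graphs, \FDel is the problem of destroying all minors from $\F$ by at most $k$ vertex deletions. It has a polynomial kernel whenever $\F$ contains a planar graph (Fomin et al., FOCS 2012). Giannopoulou et al.\ (ICALP 2015) showed that the degree of the polynomial is unbounded on some natural collections of families and bounded on others. They asked for a dichotomy, and suggested that kernel size is tied to the size of the \emph{$k$-obstructions}, the minor-minimal graphs that need more than $k$ deletions. We establish this link, in both directions, for every family of connected graphs that contains a planar graph.
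\begin{enumerate}
\item If the largest $k$-obstructions have $\Omega(k^d)$ edges, then the problem has no compression of bitsize $\Oh(k^{d-4-\eps})$ unless \coll.
\item If all $k$-obstructions have $\Oh(k^d)$ edges, then the problem has a kernel with $\Oh(k^{d+4+\eps})$ vertices and edges. This holds unconditionally, and the algorithm does not depend on $d$.
\end{enumerate}
Under the almost-everywhere form of $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, the optimal degree of a kernel therefore differs by at most four from the growth exponent of the obstructions. In particular, a collection of such families has uniformly polynomial kernels exactly when its obstructions have uniformly polynomial size.
\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time. A \emph{kernel} of size $f$ turns an instance with parameter $k$ into an equivalent instance of size at most $f(k)$. Once a problem is known to have a polynomial kernel, the next question is the degree of the polynomial. Upper bounds on the degree come from reduction rules and lower bounds from composition arguments, and both are usually designed for one problem at a time. This paper characterizes the degree, up to an additive constant, for a whole class of problems. Each is given by a finite family $\F$ of graphs.

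\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\FDel \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ and an integer $k\ge0$.\\
\textbf{Question:} Is there a set $S$ of at most $k$ vertices such that $G-S$ has no minor in $\F$?
\end{minipage}}
\medskip

Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS} gave a kernel of size $f(\F)\cdot k^{g(\F)}$ whenever $\F$ contains a planar graph. This covers \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and deletion to bounded treewidth, pathwidth or treedepth. A collection of families has \emph{uniformly polynomial} kernels if $g$ can be taken to be constant on it. Giannopoulou, Jansen, Lokshtanov and Saurabh~\cite{GJLS} proved that deletion to treedepth $\eta$ has kernels with $2^{\Oh(\eta^2)}k^6$ vertices, whereas for treewidth $\eta$ the degree must grow with $\eta$ unless \coll. They asked where the boundary lies.

\begin{quote}
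Which collections of families have uniformly polynomial kernels?
\end{quote}

They also pointed to a parallel in extremal graph theory. A \emph{$k$-obstruction} is a minor-minimal graph that needs more than $k$ deletions. The $k$-obstructions are large for treewidth and small for treedepth, in line with a connection proposed by Fellows and Jansen~\cite{FJ}. One implication is easy: a kernel that keeps $k$ and outputs a minor of its input cannot shrink an obstruction, so it bounds their size. This says nothing about other kernels. Nor does it turn small obstructions into an algorithm, since finding an obstruction in the input is as hard as solving the problem.

\begin{quote}
Does the size of the obstructions determine the size of the best kernel?
\end{quote}

We answer both questions for the finite families that consist of connected graphs with at least one edge and contain a planar graph. We call such a family \emph{admissible}. All the problems named above come from admissible families. Let $\ob_\F(k)$ be the largest number of edges of a $k$-obstruction. Our first theorem says that large obstructions rule out all small kernels.

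\begin{theorem}\label{thm:lower}
Let $\F$ be admissible and let $0<\eps<d-4$. Suppose that \FDel has a compression of bitsize $\Oh(k^{d-4-\eps})$. If $\ob_\F(k)=\Omega(k^d)$, then \coll. If $\ob_\F(k)\ge k^d$ for infinitely many $k$, then \iocoll.
\end{theorem}

Here \iocoll means that unsatisfiability has nondeterministic circuits of polynomial size for infinitely many input lengths. Its negation is the almost-everywhere form of the usual assumption. We need this form only because we cannot exclude that the growth rate of $\ob_\F$ oscillates. The converse of Theorem~\ref{thm:lower} needs no assumption.

\begin{theorem}\label{thm:upper}
For every admissible $\F$ there is a deterministic polynomial-time algorithm that either solves an instance $(G,k)$ or outputs an equivalent instance $(G',k)$ in which $G'$ is a minor of $G$. If $\ob_\F(k)=\Oh(k^d)$, then $G'$ has $\Oh(k^{d+4+\eps})$ vertices and edges, for every $\eps>0$.
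\end{theorem}

Let $\omega(\F):=\limsup_{k\to\infty}\log\ob_\F(k)/\log k$ be the growth exponent of the obstructions. The two theorems give a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\mathfrak F$ be a collection of admissible families. If $\omega$ is bounded on $\mathfrak F$, then $\mathfrak F$ has uniformly polynomial kernels. Otherwise it does not even have uniformly polynomial compressions, unless \iocoll.
\end{corollary}

The proofs pass through a third quantity, which is local and easier to work with. Let $X$ be a set of $n$ vertices whose deletion makes a graph $\F$-minor-free. An edge between $X$ and the rest is \emph{$h$-essential} if we can delete all but at most $h$ vertices of $X$ so that, in the remaining graph, removing this edge lowers the optimum. Let $\ess_h(n)$ be the largest possible number of $h$-essential edges, and put
\[
\rho(\F):=\sup_{h\ge1}\ \limsup_{n\to\infty}\frac{\log\ess_h(n)}{\log n}.
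\]

\begin{theorem}\label{thm:local}
Let $\F$ be admissible. Then $\rho=\rho(\F)$ is finite and $\rho\le\omega(\F)\le\rho+4$. For every $\eps>0$, the kernel of Theorem~\ref{thm:upper} has $\Oh(k^{\rho+4+\eps})$ vertices and edges, and there is no compression of bitsize $\Oh(k^{\rho-\eps})$ unless \iocoll.
\end{theorem}

So, under the same assumption, the degree achieved by our algorithm is within four of the best achievable by any compression. The characterization is an extremal one. It reduces the algorithmic question to a question about graphs, but it does not compute $\omega(\F)$ from $\F$.

\paragraph{Techniques.}
A graph with $m$ essential edges can store $\Omega(m)$ bits. One writes a bit by deleting an edge, and reads it by choosing which vertices of $X$ survive. The difficulty is that the valid choices form an arbitrary set, whose description is much longer than the parameter we can afford. We store this description in further copies of the same graph, as a tree of pointers. A solution that follows the pointers makes only valid choices, and repeating the upper levels of the tree makes cheating unprofitable. The result is a read-only memory with $m/n^{o(1)}$ entries and parameter $n^{1+o(1)}$. It yields both a large obstruction and an \textsc{or}-composition. The recursion is reminiscent of the position maps in oblivious RAM~\cite{SCSL}. The wiring follows Lewis and Yannakakis~\cite{LY}, and the last step is the argument of Fortnow and Santhanam~\cite{FS}, in the quantitative form of Dell and van Melkebeek~\cite{DvM}.

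The kernel starts from the near-protrusion decomposition of~\cite{FLMS}; a similar one is used in~\cite{GJLS}. It applies one new rule, which deletes an edge at $X$ when a local test shows that the edge never matters, and ends with standard protrusion replacement~\cite{BFLPST,FLMS}. We do not bound the surviving edges directly. Instead we show that if many survive, then a random part of the instance can be completed to a graph with many essential edges. The constant four comes from the $\Oh(n^3)$ regions of the decomposition and a sampling rate of $\Theta(1/n)$.

\paragraph{Related Results.}
Fellows and Jansen~\cite{FJ} characterize polynomial kernels by polynomial-size obstructions, but for a quasi-order built from the kernel. They also use large minor obstructions in a composition for \textsc{Pathwidth}. Bounds on $k$-obstructions have been derived from kernels in~\cite{FLMS,GJLS,DJW,GGHS}, and Sau, Stamoulis and Thilikos~\cite{SST} bound them for arbitrary $\F$. Besides treedepth, uniform kernels are known when $\F$ contains $\theta_p$~\cite{FLMPS} or $K_{2,p}$~\cite{LS}. Ghazy et al.~\cite{GGHS} obtain them for deletion to bounded pathwidth under larger parameters, and Sharma and W{\l}odarczyk~\cite{SW} obtain uniform lossy kernels for treewidth. Further lower bounds for hitting minors appear in~\cite{LSW}. The dichotomies of Bougeret, Brandwein and Sau~\cite{BBS} concern the existence of polynomial kernels under structural parameters. Essential edges are an analogue of non-redundant constraints, which govern the sparsification of constraint satisfaction problems~\cite{BG,BGJLW}.

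\section{Preliminaries}

We fix an admissible family $\F$ and omit it from the notation. Hidden constants and $o(1)$ terms may depend on $\F$, and on $h$ where $h$ occurs. As in~\cite{FLMS}, finitely many objects that depend only on $\F$ are built into the algorithms. Logarithms are binary and $[n]=\{1,\dots,n\}$.

\subsection{Graphs}

Graphs are finite and simple. Let $\G$ be the class of $\F$-minor-free graphs. It contains $K_1$, is closed under minors and disjoint unions, and has treewidth at most some constant $\eta$~\cite{GM5}. Membership in $\G$ can be tested in polynomial time~\cite{GM13}. A \emph{solution} for $G$ is a vertex set $S$ with $G-S\in\G$, and $\opt(G)$ is the smallest size of a solution. The function $\opt$ is minor-monotone and additive over disjoint unions. It drops by at most one when a vertex or an edge is deleted.

For each $k$ there are finitely many $k$-obstructions~\cite{GM20}, and each has optimum $k+1$. The disjoint union of a $k$-obstruction and a $0$-obstruction is a $(k+1)$-obstruction. Hence $\ob$ is increasing and $\ob(k)>k$.

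\begin{lemma}\label{lem:model}
If $M$ is a minor of $G$, then $G$ has a subgraph $W$ with at most $|V(M)|$ components such that $M$ is a minor of $W$ and, for every vertex set $A$, at most $2|A|+2|E(M)|$ edges of $W$ have an end in $A$.
\end{lemma}
\begin{proof}
Take a model of $M$ with as few vertices as possible. Let $W$ consist of a spanning tree of each branch set and one connecting edge for each edge of $M$. Consider the branch set $B$ of a vertex of degree $d$, and regard its $d$ connecting edges as pendant edges of its tree. If $|B|\ge2$, then by minimality no vertex of $B$ is a leaf, so the numbers $\deg_W(v)-2$ for $v\in B$ are nonnegative and sum to $d-2$. If $|B|=1$, its vertex has degree $d$. In both cases the degrees in $A\cap B$ sum to at most $2|A\cap B|+d$. Now sum over all branch sets.
\end{proof}

\begin{lemma}[cf.~\cite{FLMS}]\label{lem:regions}
Given $H\in\G$ and $Y_0\subseteq V(H)$, one can find in polynomial time a set $Y\supseteq Y_0$ of size $\Oh(|Y_0|)$ and a partition of $V(H)\setminus Y$ into $\Oh(|Y_0|+1)$ \emph{regions} $R$, each with $N_H(R)\subseteq Y$ and $|N_H(R)|\le2\eta+2$.
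\end{lemma}
\begin{proof}
Compute a rooted binary tree decomposition of width at most $\eta$~\cite{Bod}. Mark one bag for each vertex of $Y_0$, and close the marked set under lowest common ancestors, which at most doubles it. Let $Y$ be the union of the marked bags. The unmarked nodes form $\Oh(|Y_0|+1)$ subtrees, each adjacent to at most two marked nodes. The vertices outside $Y$ in the bags of one subtree form a region.
\end{proof}

\subsection{Boundaried and rooted graphs}

A \emph{boundaried graph} is a graph with a designated set of boundary vertices. If $K$ and $B$ have the same boundary, then $K\oplus B$ is formed from disjoint copies of the two by identifying equal boundary vertices and merging parallel edges. A \emph{boundaried minor} arises by deleting edges, deleting non-boundary vertices, and contracting edges with at most one end in the boundary. Boundary vertices keep their names.

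Put $r:=3\eta+3$, and let $\delta$ be the largest number of vertices of a $j$-obstruction with $j\le r$. Then $\min\{\opt(G),r+1\}$ is determined by the minors of $G$ on at most $\delta$ vertices. The \emph{folio} of $B$ is the set of its boundaried minors with at most $\delta$ non-boundary vertices, up to isomorphisms that fix the boundary. We use three standard facts about boundaries of size at most $r$.

\begin{itemize}
\item[(F1)] If $B$ and $B'$ have the same folio, then $K\oplus B$ and $K\oplus B'$ have the same minors on at most $\delta$ vertices. Indeed, given a model of such a minor, contract its part inside $B$ as far as possible. What is left of the model in $B$ is a member of the folio.
\item[(F2)] There are $\Oh(1)$ folios on a given boundary, and folios can be computed in polynomial time~\cite{GM13}.
\item[(F3)] There is a constant $h_0\ge1$ such that every $B$ has a boundaried minor with the same folio and at most $h_0$ vertices. To find one in polynomial time, apply single minor operations as long as the folio is unchanged. The possible outcomes with a given folio form an antichain. This antichain is finite, because graphs with vertex labels from a finite set are well-quasi-ordered by minors~\cite{GM23}.
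\end{itemize}

\begin{observation}\label{obs:exchange}
Let $K$ and $B$ have the same boundary $T$, where $|T|\le r$ and $K-T,\,B-T\in\G$. Then $\opt(K\oplus B)\le r$. By \textup{(F1)}, this value does not change if $K$ or $B$ is replaced by a graph with the same folio.
\end{observation}

\begin{definition}
A \emph{rooted graph} is a pair $(G,X)$ with $X\subseteq V(G)$ and $G-X\in\G$. The vertices of $X$ are its \emph{roots}, and a \emph{root edge} is an edge with exactly one end in $X$. For $T\subseteq X$ put $G\view T:=G-(X\setminus T)$. The \emph{profile} of $(G,X)$ is the function $T\mapsto\opt(G\view T)$. A root edge $e$ is \emph{$h$-essential} if $\opt(G\view T-e)<\opt(G\view T)$ for some $T\subseteq X$ with $|T|\le h$.
\end{definition}

Thus $\ess_h(n)$ is the largest number of $h$-essential edges in a rooted graph with $n$ roots. Lemma~\ref{lem:table} will show that it is $\Oh(n^h)$. It is nondecreasing in $n$, since isolated roots can be added. For $h\ge1$ it is at least $n$, as shown by $n$ disjoint $0$-obstructions with one root each. Note that $\opt(G\view T)\le|T|$.

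The next lemma is protrusion replacement by minors, as in~\cite{FLMS}.

\begin{lemma}\label{lem:shrink}
Given a rooted graph $(G,X)$ with $N$ root edges, one can compute in polynomial time a minor $G'$ of $G$ with the same roots and root edges, such that $G'-X\in\G$ has $\Oh(N+1)$ vertices and edges. For every set $E'$ of root edges, $(G-E',X)$ and $(G'-E',X)$ have the same profile.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:regions} to $G-X$ with $Y_0=N_G(X)$. No region has a neighbor in $X$. For a region $R$, let $B$ be the graph on $R\cup N_G(R)$ formed by the edges with an end in $R$, with boundary $N_G(R)$. Replace $B$ by the boundaried minor $B'$ from (F3). Doing this for all regions gives the size bound, since graphs in $\G$ have linearly many edges.

It remains to check one replacement. Fix $E'$ and $T\subseteq X$, and let $G_1$ and $G_1'$ be the graph $(G-E')\view T$ before and after it. As $G_1'$ is a minor of $G_1$, we have $\opt(G_1')\le\opt(G_1)$. Conversely, let $S$ be an optimal solution for $G_1'$ and put $S_0:=S\setminus V(B')$. With $K:=G_1-S_0-R$ we have $G_1-S_0=K\oplus B$ and $G_1'-S_0=K\oplus B'$. The graph $K-N_G(R)$ is a subgraph of $G_1'-S$ and so lies in $\G$. Observation~\ref{obs:exchange} gives $\opt(K\oplus B)=\opt(K\oplus B')\le|S\setminus S_0|$. Hence $\opt(G_1)\le|S|$.
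\end{proof}

\subsection{Parameterized complexity and kernelization}

A \emph{compression of bitsize $f$} is a polynomial-time map from instances with parameter $k$ to strings of length at most $f(k)$, such that a yes-instance and a no-instance never have the same image. A kernel with $N$ vertices and edges gives a compression of bitsize $\Oh(N\log N)$. We regard \textsc{Sat} as a set of binary strings, under an encoding that allows padding. The size $|\psi|$ of a 3-CNF formula is its number of variables plus its number of clauses.

\section{Lower Bounds from Essential Edges}

We show that many essential edges force both large obstructions and large kernels. Throughout this section $h\ge1$ is fixed.

\subsection{Tables}

For a rooted graph $(G,X)$ and $T\subseteq X$, put $\gain(G,T):=|T|-\opt(G\view T)$. This number lies between $0$ and $|T|$. The smallest solution that contains $X\setminus T$ has size $|X|-\gain(G,T)$.

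\begin{definition}
A \emph{table} with $m$ \emph{cells} consists of a rooted graph $(G,X)$, a partition $X_1,\dots,X_p$ of $X$, an integer $g$, distinct root edges $e_1,\dots,e_m$, and sets $T_1,\dots,T_m\subseteq X$ that each contain exactly one vertex of every $X_i$. Writing $G_I:=G-\{e_u:u\in I\}$, we require for all $I\subseteq[m]$ and $u\in[m]$ that
\[
\gain(G_I,T_u)=\begin{cases}g&\text{if }u\in I,\\ g-1&\text{if }u\notin I.\end{cases}
\]
\end{definition}

Nothing is required of sets other than $T_1,\dots,T_m$. Their gain may exceed $g$.

\begin{lemma}\label{lem:table}
For every $n\ge1$ there is a table of size $n^{\Oh(1)}$ with $n$ roots, $p\le h$ parts and $m$ cells, where $\Omega(\ess_h(n))\le m\le n^h$.
\end{lemma}
\begin{proof}
Take any rooted graph $(G,X)$ with $n$ roots and $N\ge1$ edges that are $h$-essential. For each such edge $e$, choose a set $T_e$ that witnesses this and put $j_e:=\opt(G\view{T_e}-e)$. Then $\opt(G\view{T_e})=j_e+1\le h$, so $G\view{T_e}$ has a $j_e$-obstruction as a minor. By Lemma~\ref{lem:model} it has a subgraph $W_e$ with $\opt(W_e)=j_e+1$ that contains at most $c:=2h+2\ob(h)$ root edges.

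We discard edges three times, keeping a constant fraction each time. First keep those with the most frequent pair $(|T_e|,j_e)=(p,j)$. Next color $X$ with $p$ colors, and keep those $e$ for which $T_e$ has one vertex of each color. A random coloring keeps each edge with probability at least $p^{-p}$. Finally, say that distinct $e,e'$ conflict if $e'\in W_e$ or $e\in W_{e'}$. The conflict graph has average degree at most $2c$, so it has an independent set containing a $1/(2c+1)$ fraction of its vertices. Let $e_1,\dots,e_m$ be this set, and write $T_u,W_u$ for the corresponding objects. Then $m=\Omega(N)$.

Let $G^\circ$ arise from $G$ by deleting the root edges that lie in no $W_u$. Each $e_u$ survives, since $W_u$ is not a subgraph of $G\view{T_u}-e_u$. For every $I$ we have
\[
W_u\subseteq G^\circ_I\view{T_u}\subseteq G\view{T_u}\ \text{ if }u\notin I,
\qquad
W_u-e_u\subseteq G^\circ_I\view{T_u}\subseteq G\view{T_u}-e_u\ \text{ if }u\in I.
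\]
So $\opt(G^\circ_I\view{T_u})$ is $j+1$ in the first case and $j$ in the second, and we have a table with $g=p-j$. Taking $I=\{u\}$ shows that the sets $T_u$ are distinct. Hence $m\le n^h$ and $N=\Oh(n^h)$, so we may start with $N=\ess_h(n)$. The graph $G^\circ$ has at most $cm$ root edges, and Lemma~\ref{lem:shrink} reduces it to polynomial size while keeping it a table.
\end{proof}

\subsection{The construction}

We first show how a \textsc{Vertex Cover} instance can decide which roots are deleted.

\begin{lemma}\label{lem:wiring}
Let $G$ and $\Gamma$ be graphs whose common vertex set $X$ is independent in $\Gamma$. From $\Gamma$ and $X$ alone one can construct in polynomial time a graph $\widehat\Gamma$, which shares only the vertices of $X$ with $G$ and has no edge inside $X$, such that
\[
\opt(G\cup\widehat\Gamma)=\min\bigl\{\,|Z|+\opt(G-(Z\cap X)) : Z\text{ is a vertex cover of }\Gamma\,\bigr\}.
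\]
\end{lemma}
\begin{proof}
Call a graph with a distinguished vertex \emph{harmless} if identifying this vertex with any vertex of any graph in $\G$ gives a graph in $\G$. A single vertex is harmless and a member of $\F$ is not. Let $(P,a)$ be a pair that is not harmless and has as few vertices as possible. There are $Q\in\G$ and $o\in V(Q)$ such that identifying $a$ with $o$ gives a graph outside $\G$. Choose a vertex $a'\ne a$ of $P$. By minimality, $(P-a',a)$ and $(P-a,a')$ are harmless. In particular $P-\{a,a'\}\in\G$.

Put $U:=V(\Gamma)\setminus X$. Start from $V(\Gamma)$ with no edges. For each $u\in U$ add a copy $Q_u$ of $Q$ with $o=u$. Write each edge of $\Gamma$ as $uw$ with $u\in U$, and add a copy $P_{uw}$ of $P$ with $a=u$ and $a'=w$. This is $\widehat\Gamma$. The \emph{territory} of $u$ consists of $V(Q_u)$ and the vertices other than $w$ of all copies $P_{uw}$. The territories are disjoint from each other and from $G$.

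Let $Z$ be a vertex cover and let $S_0$ be a solution for $G-(Z\cap X)$. After deleting $Z\cup S_0$, the remains of $G$ and of the graphs $Q_u$ are disjoint members of $\G$. Each $P_{uw}$ has lost $u$ or $w$, so what is left of it is harmless or is a separate member of $\G$. Hence $Z\cup S_0$ is a solution.

Conversely, let $S$ be a solution for $G\cup\widehat\Gamma$. Let $Z$ consist of $S\cap X$ and all $u\in U$ whose territory meets $S$. If an edge $uw$ had no end in $Z$, then $S$ would miss $Q_u\cup P_{uw}\notin\G$. So $Z$ is a vertex cover. The set $S_0:=S\cap V(G-X)$ is a solution for $G-(Z\cap X)$, and $|Z|+|S_0|\le|S|$.
\end{proof}

Now fix a table with $n$ roots. Give its roots distinct nonzero \emph{names} of $\lceil\log(n+1)\rceil$ bits, and put $\lambda:=p\lceil\log(n+1)\rceil$. A \emph{query} is a string $z\in\{0,1\}^\lambda$, read as $p$ names. Let $T(z)$ consist of the roots $x$ such that $x\in X_i$ and $x$ has the $i$-th of these names, for some $i$. Then $|T(z)|\le p$, and the zero query gives the empty set. Let $\code(u)$ be the query with $T(\code(u))=T_u$.

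\begin{lemma}\label{lem:program}
Let $G^1,\dots,G^q$ be disjoint graphs, where $G^i$ is a copy of $G_{I_i}$. Let $\psi$ be a 3-CNF formula with designated blocks $z^1,\dots,z^q$ of $\lambda$ variables each. One can construct in polynomial time a supergraph $G^*$ of $G^1\cup\dots\cup G^q$ and an integer $k_0$ with $qn\le k_0=\Oh(qn|\psi|)$ such that, for every $\gamma\ge0$,
\[
\opt(G^*)\le k_0-\gamma\iff\psi\text{ has a satisfying assignment with }\sum_{i=1}^q\gain(G^i,T(z^i))\ge\gamma.
\]
Neither $k_0$ nor the added vertices and edges depend on the sets $I_i$.
\end{lemma}
\begin{proof}
The textbook reduction~\cite{GJ} turns $\psi$ into a graph $\Gamma_0$, with a vertex for each literal and a triangle for each clause, and an integer $\kappa=\Oh(|\psi|)$. Every vertex cover of $\Gamma_0$ has size at least $\kappa$. The literals in a cover of size $\kappa$ are exactly the true literals of a satisfying assignment, and every satisfying assignment arises in this way.

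Replace each vertex of $\Gamma_0$ by $\Delta:=qn+1$ nonadjacent twins. For a root $x$ of $G^i$, the condition $x\in T(z^i)$ is a conjunction of literals. Join $x$ to all twins of these literals. Call the resulting graph $\Gamma$. Apply Lemma~\ref{lem:wiring} to $G^1\cup\dots\cup G^q$ and $\Gamma$ to obtain $G^*$, and put $k_0:=\Delta\kappa+qn$.

Given a satisfying assignment, let $Z$ consist of the twins of the corresponding cover of $\Gamma_0$ and, for each $i$, the roots of $G^i$ outside $T(z^i)$. This is a vertex cover of $\Gamma$. Its value in the formula of Lemma~\ref{lem:wiring} is $k_0-\sum_i\gain(G^i,T(z^i))$.

Conversely, let $Z$ be a vertex cover of value at most $k_0-\gamma<\Delta(\kappa+1)$. The vertices of $\Gamma_0$ with all twins in $Z$ form a cover of $\Gamma_0$ of size at most $\kappa$, and so define a satisfying assignment. Each false literal has a twin outside $Z$. Hence $Z$ contains every root of $G^i$ outside $T(z^i)$, and $G^i$ contributes at least $n-\gain(G^i,T(z^i))$ to the value. The twins contribute at least $\Delta\kappa$. So the gains sum to at least $\gamma$.
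\end{proof}

The formula $\psi$ is too small to list the valid queries. The following lemma, the main step of this section, lets the table list them instead.

\begin{lemma}\label{lem:memory}
For every sufficiently large $n$ there are an integer $t$ with $\ess_h(n)/n^{o(1)}\le t\le n^h$ and an advice string of length $n^{\Oh(1)}$ with the following property. Given the advice and a 3-CNF formula $\chi$ with $s\ge1$ designated variables, one can compute in polynomial time
\begin{itemize}
\item a graph $G^*$, an integer $k$ with $0\le k\le n^{1+o(1)}|\chi|^2$, and a set $X^*$ of $2sn$ vertices, and
\item distinct edges $e(u,\beta,v)$ with an end in $X^*$, for $u\in[t]$, $\beta\in[s]$ and $v\in\{0,1\}$,
\end{itemize}
such that for every set $E'$ of these edges the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\opt(G^*-E')\le k$.
\item[\textup{(ii)}] There are $u\in[t]$ and $x\in\{0,1\}^s$ such that $x$ extends to a satisfying assignment of $\chi$, and $e(u,\beta,x_\beta)\in E'$ for all $\beta\in[s]$.
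\end{enumerate}
\end{lemma}
\begin{proof}
The advice is the table of Lemma~\ref{lem:table}. Its number of cells satisfies $\Omega(n)\le m\le n^h$. Put
\[
L:=\bigl\lceil\sqrt{\log m}\,\bigr\rceil,\qquad b:=\bigl\lfloor(m/2)^{1/L}\bigr\rfloor,\qquad t:=b^L.
\]
For large $n$ we have $2\le b\le n^{o(1)}$ and $t\ge m/2^{L+1}=m/n^{o(1)}$. The complete $b$-ary tree with levels $0,\dots,L$ has at most $2t\le m$ nodes. Identify its nodes with distinct cells, so that the leaves are the cells $1,\dots,t$.

\textbf{The copies.} Define $N_L:=s$ and, for $i=L-1,\dots,0$,
\[
\mu_i:=pN_{i+1}+1,\qquad N_i:=N_{i+1}+\lambda\mu_i.
\]
For $0\le i<L$, $\sigma\in[b]$, $\beta\in[\lambda]$ and $v\in\{0,1\}$, take $\mu_i$ copies of $G_I$, where $I$ is the set of inner nodes $u$ such that bit $\beta$ of the code of the $\sigma$-th child of $u$ equals $v$. These copies have \emph{level} $i$ and \emph{type} $(\sigma,\beta,v)$. For $\beta\in[s]$ and $v\in\{0,1\}$, take one copy of $G_\emptyset$, of level $L$ and type $(\beta,v)$. Let $e(u,\beta,v)$ be its edge $e_u$, and let $X^*$ be the set of all roots on level $L$. Deleting $E'$ turns this copy into $G_I$ with $I=\{u:e(u,\beta,v)\in E'\}$.

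\textbf{The formula.} Let $x$ denote the designated variables of $\chi$. Besides the variables of $\chi$, the formula $\psi$ has variables for indices $\sigma_0,\dots,\sigma_{L-1}\in[b]$, for strings $y_0,\dots,y_L\in\{0,1\}^\lambda$, and for one query per copy. A copy of level $i<L$ and type $(\sigma,\beta,v)$ is \emph{active} if $\sigma=\sigma_i$ and $v$ is bit $\beta$ of $y_{i+1}$. A copy of level $L$ and type $(\beta,v)$ is active if $v=x_\beta$. The formula $\psi$ states that
\begin{itemize}
\item $\chi$ holds, and $y_0$ is the code of the top node of the tree;
\item each active copy of level $i$ has the query $y_i$, and each inactive copy has the zero query.
\end{itemize}
In every satisfying assignment exactly $N_i$ copies of level at least $i$ are active, and the inactive copies have gain zero. Apply Lemma~\ref{lem:program} to obtain $G^*$ and $k_0$, and put $k:=k_0-gN_0$.

\textbf{Size.} Since $\lambda=\Oh(\log n)$ and $L=\Oh(\sqrt{\log n})$, we have
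\[
N_0\le s\,(1+\lambda(p+1))^L=s\cdot n^{o(1)}.
\]
The number of copies satisfies $N_0\le q\le2bN_0=s\cdot n^{o(1)}$. Encode each $\sigma_i$ by $b$ variables of which exactly one is true. Each query bit is then a function of at most three other variables, so $|\psi|=\Oh(|\chi|+q\lambda+Lb^2)\le n^{o(1)}|\chi|$. Hence $k\le k_0\le n^{1+o(1)}|\chi|^2$. Also $k\ge0$, because $g\le p\le n$.

\textbf{Correctness.} By Lemma~\ref{lem:program}, (i) holds if and only if some satisfying assignment of $\psi$ has total gain at least $gN_0$ in the copies as they are after deleting $E'$.

Suppose that (ii) holds. Let the $\sigma_i$ describe the path from the top node to the leaf $u$, and let the $y_i$ be the codes of the nodes on this path. Then every active copy has gain $g$, and (i) follows.

Conversely, take a satisfying assignment of total gain at least $gN_0$. Let $u_0,\dots,u_L$ be the path described by the $\sigma_i$. We have $y_0=\code(u_0)$. Suppose that $y_{i+1}\ne\code(u_{i+1})$ for some $i<L$, and take the least such $i$. Every active copy of level at most $i$ receives the code of a cell, so its gain is at most $g$. The string $y_{i+1}$ is wrong in some bit, and the $\mu_i$ active copies of level $i$ for this bit have gain $g-1$. Each of the $N_{i+1}$ active copies of larger level has gain at most $p$. So the total gain is at most
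\[
gN_0-\mu_i+pN_{i+1}<gN_0,
\]
a contradiction. Thus $y_i=\code(u_i)$ for all $i$. Every active copy now has gain at most $g$, and hence exactly $g$. On level $L$ this says that $e(u_L,\beta,x_\beta)\in E'$ for all $\beta$, which is (ii).
\end{proof}

\subsection{Lower bounds for obstructions and kernels}

\begin{proposition}\label{prop:obstruction}
There are integers $k_n=n^{1+o(1)}$ such that $\ess_h(n)\le n^{o(1)}\ob(k_n)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:memory} with $s=1$ and the formula $\chi=(x_1)$. Then $\opt(G^*)>k$, while $\opt(G^*-e(u,1,1))\le k$ for every $u\in[t]$. Let $M$ be a $k$-obstruction that is a minor of $G^*$, and let $W$ be the subgraph from Lemma~\ref{lem:model}. Since $\opt(W)>k$, it contains all $t$ edges $e(u,1,1)$. These have an end in $X^*$, so $t\le4n+2|E(M)|$. With $k_n:=\max\{k,n\}$ we get $t\le6\ob(k_n)$.
\end{proof}

\begin{proposition}\label{prop:compression}
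Let $0<\eps<a$, and suppose that \FDel has a compression of bitsize $\Oh(k^{a-\eps})$. If $\ess_h(n)=\Omega(n^a)$ for $n$ in an infinite set $\mathcal N$, then \iocoll. If $\mathcal N$ contains all large integers, then \coll.
\end{proposition}
\begin{proof}
By the Cook--Levin theorem there are a constant $c$ and, for $s\ge2$, formulas $\chi_s$ of size at most $s^c$, such that $x\in\{0,1\}^s$ extends to a satisfying assignment of $\chi_s$ exactly when $x\in\textsc{Sat}$. Choose $\gamma\in(0,1)$ with $(1+2c\gamma)(a-\eps)<a$. For large $n\in\mathcal N$ put $s:=\lfloor n^\gamma\rfloor$, and apply Lemma~\ref{lem:memory} to $\chi_s$. Then $t\ge n^{a-o(1)}$ and $k\le n^{1+2c\gamma+o(1)}$.

Given strings $x^1,\dots,x^t\in\{0,1\}^s$, put $E':=\{e(u,\beta,x^u_\beta):u\in[t],\beta\in[s]\}$. Then $(G^*-E',k)$ is a yes-instance if and only if some $x^u$ is in \textsc{Sat}. Let $f(x^1,\dots,x^t)$ be the compression of this instance. By the choice of $\gamma$ it has fewer than $t$ bits when $n$ is large, so $f$ takes fewer than $2^t$ values. Moreover $f$ is computable in time $s^{\Oh(1)}$ with advice of length $s^{\Oh(1)}$.

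We finish as in~\cite{FS,DvM}. Let $D$ be a nonempty subset of $\{0,1\}^s\setminus\textsc{Sat}$. Some value of $f$ is taken by at least $(|D|/2)^t$ tuples in $D^t$, and at least $|D|/2$ strings occur in these tuples. Record this value, remove these strings from $D$, and repeat. Starting with all of $\{0,1\}^s\setminus\textsc{Sat}$, we record at most $s+1$ values, each the compression of a no-instance. A string of length $s$ lies outside \textsc{Sat} if and only if it occurs in a tuple on which $f$ takes a recorded value. This gives a nondeterministic circuit of size $s^{\Oh(1)}$. The lengths $s$ so obtained form an infinite set. They include all large integers if $\mathcal N$ does.
\end{proof}

\begin{example}
Let $\F$ consist of the tree obtained by subdividing every edge of $K_{1,d}$, where $d\ge2$. Take $n\ge2d$ roots and, for each $d$-set $T$ of roots, a new vertex $v_T$ with neighborhood $T$. The graph $G\view T$ contains the tree, with center $v_T$. Now delete an edge at $v_T$. In a model of the tree, each of its $d$ outer edges would use a vertex of the vertex cover $T$. The center would then be a single vertex outside $T$ of degree $d$, and there is none. Hence $\ess_d(n)\ge\binom nd$, and hitting this one tree has no compression of bitsize $\Oh(k^{d-\eps})$ unless \coll.
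\end{example}

\section{Structural results about root edges}\label{sec:structure}

We now define a test for root edges that runs in polynomial time. Edges that fail it can be deleted, and the number of edges that pass it is bounded in terms of $\ess_{h_0}$. Throughout this section $(G,X)$ is a rooted graph with $n\ge1$ roots, and $H:=G-X$.

\subsection{Decomposition into pieces}\label{sec:pieces}

Two roots $x,y$ are \emph{linked} if $H$ contains $n+\eta+3$ vertex-disjoint paths from a neighbor of $x$ to a neighbor of $y$. Paths with one vertex are allowed. For each unlinked pair, Menger's theorem gives a set of $\Oh(n)$ vertices of $H$ that meets all such paths. Let $Y_0$ be the union of these sets, and apply Lemma~\ref{lem:regions}. In polynomial time we obtain a set $Y$ of size $\Oh(n^3)$ and $\Oh(n^3)$ regions. The vertex sets of the components of $H-Y$ are the \emph{pieces}. Each piece lies in one region, and any two roots with a neighbor in the same piece are linked.

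\begin{lemma}\label{lem:survivors}
Let $e$ be an edge, and let $S$ be a solution for $G-e$ with $|S|\le n$. Then $|N_G(C)\setminus S|\le r$ for every piece $C$.
\end{lemma}
\begin{proof}
The piece has at most $2\eta+2$ neighbors in $Y$. Any two roots in $N_G(C)\setminus S$ are linked, so they are joined by at least $\eta+2$ internally disjoint paths in $G-e-S$. In a tree decomposition of this graph of width at most $\eta$ they share a bag, since otherwise at most $\eta+1$ other vertices would separate them. By the Helly property of subtrees, all these roots lie in one bag. So there are at most $\eta+1$ of them.
\end{proof}

\subsection{Safe deletions}

Fix a region $R$ and put $A:=X\cup N_H(R)$. Every piece in $R$ has all its neighbors in $A$, and $|A|\le n+r$. Let $T\subseteq A$ have size at most $r$. For a piece $C\subseteq R$, let $C^T$ be the graph with vertex set $C\cup T$ and boundary $T$ whose edges are those of $G[C\cup T]$ with an end in $C$. Put
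\[
m_0:=2(n+r)+\delta^2+\delta,\qquad\theta:=m_0+n+1.
\]
A piece $C\subseteq R$ is \emph{$T$-heavy} if for at least $\theta$ pieces $D\subseteq R$ the graph $D^T$ has the same folio as $C^T$. Otherwise it is \emph{$T$-light}. By (F2), the number of $T$-light pieces is at most $\Lambda$, for some $\Lambda=\Oh(n)$ with $\Lambda\ge1$ that does not depend on $T$. Let $J^T$ be the $\oplus$-sum of new copies of the graphs $D^T$, one for each $T$-heavy piece $D$. If there is no such piece, $J^T$ is the edgeless graph on $T$.

\begin{definition}\label{def:relevant}
A root edge $e$ with an end in a piece $C\subseteq R$ is \emph{relevant} if there are a set $T\subseteq A$ with $|T|\le r$ and a graph $K$ with boundary $T$ and at most $h_0$ vertices such that
\begin{equation}\label{eq:relevant}
\opt\bigl(K\oplus(C^T-e)\oplus J^T\bigr)<\opt\bigl(K\oplus C^T\bigr).
\end{equation}
Otherwise it is \emph{irrelevant}.
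\end{definition}

Note that~\eqref{eq:relevant} forces the root end of $e$ to lie in $T$. Relevance can be tested in polynomial time. There are $\Oh(n^r)$ choices of $T$ and $K$, and both sides of~\eqref{eq:relevant} are at most $h_0$, since $V(K)$ is a solution.

\begin{lemma}\label{lem:safe}
If $e$ is irrelevant, then $(G,X)$ and $(G-e,X)$ have the same profile.
\end{lemma}
\begin{proof}
Let $Z\subseteq X$. We must show that $\opt(G-Z)\le\opt(G-e-Z)$. Let $S$ be a smallest solution for $G-e$ that contains $Z$. Since $X$ is a candidate, $|S|\le n$. Let $C\subseteq R$ be the piece containing an end of $e$, and put $T:=N_G(C)\setminus S$. Then $T\subseteq A$, and $|T|\le r$ by Lemma~\ref{lem:survivors}. Let $K_0$ be the graph $G-S-C$ with boundary $T$. It is a subgraph of $G-e-S$, so it lies in $\G$. We have
\[
G-(S\setminus C)=K_0\oplus C^T,\qquad G_0:=G-e-(S\setminus C)=K_0\oplus(C^T-e).
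\]
Clearly $\opt(G_0)\le|S\cap C|$, and $\opt(G_0)\le r$ by Observation~\ref{obs:exchange}.

\begin{claim}
$\opt(G_0\oplus J^T)=\opt(G_0)$.
\end{claim}
\begin{proof}
By the choice of $\delta$, it suffices to show that every minor $M$ of $G_0\oplus J^T$ on at most $\delta$ vertices is a minor of $G_0$. Let $W$ be the subgraph from Lemma~\ref{lem:model}. Consider the pieces of $R$, as far as they are present in $G_0$, and the new copies in $J^T$ without their boundary. These sets are disjoint and have all their neighbors in $A$. If $W$ meets one of them, then that set contains a whole component of $W$ or an end of an edge of $W$ that goes to $A$. So $W$ meets at most $\delta+2|A|+\delta^2\le m_0$ of them in total.

For each new copy met by $W$, choose a piece $D\subseteq R$ such that $D^T$ has the same folio as the copy, $D\ne C$, and $D$ is disjoint from $S$ and from $W$. We can choose distinct pieces for distinct copies. Indeed, each copy has at least $\theta$ candidates, of which at most $n+1$ equal $C$ or meet $S$, and the pieces and copies met by $W$ together number at most $m_0$.

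Delete from $G_0\oplus J^T$ the chosen pieces and the new copies that $W$ misses, keeping $T$. The graph still contains $W$. Now replace the remaining new copies, one at a time, by the corresponding graphs $D^T$. By (F1), $M$ remains a minor. The result is a subgraph of $G_0$.
\end{proof}

By (F3) there is a graph $K$ with at most $h_0$ vertices and the same folio as $K_0$. Using Observation~\ref{obs:exchange} twice and the irrelevance of $e$, we obtain
\[
\opt(K_0\oplus C^T)=\opt(K\oplus C^T)\le\opt\bigl(K\oplus(C^T-e)\oplus J^T\bigr)=\opt(G_0\oplus J^T)\le|S\cap C|.
\]
So $G$ has a solution of size at most $|S|$ that contains $S\setminus C$, and hence contains $Z$.
\end{proof}

\subsection{Counting relevant edges}

\begin{lemma}\label{lem:count}
Each region contains an end of at most $\Oh(n\cdot\ess_{h_0}(n+r+h_0))$ relevant edges.
\end{lemma}
\begin{proof}
Suppose that $N\ge1$ relevant edges have an end in $R$. For each such edge $e$, let $C_e$ be its piece, and let $T_e$ and $K_e$ satisfy~\eqref{eq:relevant}. Number the vertices of $T_e$, so that $K_e$ becomes a graph whose boundary is an initial segment of the integers. There are $\Oh(1)$ such graphs up to isomorphism. So we may keep $\Omega(N)$ edges that have the same graph $K$, with boundary $[p]$.

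Color each vertex of $A$ uniformly at random from $[p]$, and select each piece of $R$ with probability $1/(2\Lambda)$, all independently. Call $e$ \emph{lucky} if
\begin{itemize}
\item the $i$-th vertex of $T_e$ has color $i$, for every $i\in[p]$;
\item $C_e$ is selected, and no other $T_e$-light piece is selected.
\end{itemize}
This has probability at least $p^{-p}/(4\Lambda)$. Fix an outcome with $\Omega(N/n)$ lucky edges.

We build a graph $G'$ as follows. Take $A$, the selected pieces, and all edges of $G$ with an end in a selected piece. Add the set $V'$ of non-boundary vertices of $K$, with the edges between them. For each edge of $K$ between $v\in V'$ and $i\in[p]$, join $v$ to all vertices of color $i$. For each edge of $K$ between $i,j\in[p]$, join all vertices of color $i$ to all vertices of color $j$. With the roots $A\cup V'$, this is a rooted graph with at most $n+r+h_0$ roots.

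Let $e$ be lucky and put $T:=T_e$. The graph $G'\view{T\cup V'}$ is the $\oplus$-sum of $K_e$ and the graphs $D^T$ for the selected pieces $D$. These are $C_e$ and some $T$-heavy pieces. So $G'\view{T\cup V'}$ contains $K_e\oplus C_e^T$, and after deleting $e$ it is isomorphic to a subgraph of $K_e\oplus(C_e^T-e)\oplus J^T$. By~\eqref{eq:relevant}, deleting $e$ lowers its optimum. As $|T\cup V'|=|V(K)|\le h_0$, the edge $e$ is $h_0$-essential in $G'$. Hence $\ess_{h_0}(n+r+h_0)=\Omega(N/n)$.
\end{proof}

\section{Kernelization for admissible families}

\subsection{Reduction algorithm}

The algorithm \textsc{Reduce} receives a rooted graph $(G,X)$ with $n\ge1$ roots.
\begin{enumerate}
\item Compute the set $Y$, the regions and the pieces as in Section~\ref{sec:pieces}.
\item If there is an irrelevant edge, delete it and return to Step~1.
\item Apply Lemma~\ref{lem:shrink} and output the result.
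\end{enumerate}

\begin{lemma}\label{lem:reduce}
\textsc{Reduce} runs in polynomial time. It outputs a minor $G'$ of $G$ with $\opt(G')=\opt(G)$ that has $\Oh(n^4\ess_{h_0}(n+r+h_0))$ vertices and edges.
\end{lemma}
\begin{proof}
Each round takes polynomial time, and each round but the last deletes an edge. By Lemmas~\ref{lem:safe} and~\ref{lem:shrink} the profile never changes, and its value at $X$ is the optimum. When Step~3 is reached, each root edge has an end in $Y$ or is relevant. There are $\Oh(n^4)$ edges of the first kind. By Lemma~\ref{lem:count}, the $\Oh(n^3)$ regions account for $\Oh(n^4\ess_{h_0}(n+r+h_0))$ edges of the second kind. Lemma~\ref{lem:shrink} bounds $G'-X$ by the same quantity, and at most $n^2$ edges lie inside $X$.
\end{proof}

Let $M$ be a $k$-obstruction, and run \textsc{Reduce} on it with an optimal solution as the set of roots. The output is a minor of $M$ with optimum $k+1$, so it is $M$ itself. Hence, for $k\ge1$,
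\begin{equation}\label{eq:ob}
\ob(k)=\Oh\bigl(k^4\ess_{h_0}(k+1+r+h_0)\bigr).
\end{equation}

\subsection{Final kernelization algorithm and proofs of the theorems}

We use the approximation algorithm of Fomin et al.~\cite{FLMPS}. For $\F$ containing a planar graph, it finds in polynomial time a solution $X$ of size $\Oh(\opt(G)\log^{3/2}(\opt(G)+2))$. Given $(G,k)$, the kernelization solves the instance directly if $k=0$, and otherwise computes $X$. It answers yes if $|X|\le k$, and no if $|X|$ exceeds the guarantee for optimum $k$. In the remaining case $k<|X|\le k^{1+o(1)}$, and it outputs $(G',k)$, where $G'$ is the result of \textsc{Reduce} on $(G,X)$. By Lemma~\ref{lem:reduce}, this instance is equivalent to the input, and
\begin{equation}\label{eq:kernel}
|V(G')|+|E(G')|\le k^{4+o(1)}\ess_{h_0}\bigl(k^{1+o(1)}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\ob(k)=\Omega(k^d)$ along a set of integers $k$, then~\eqref{eq:ob} gives $\ess_{h_0}(n)=\Omega(n^{d-4})$ along the corresponding integers $n=k+1+r+h_0$. Apply Proposition~\ref{prop:compression} with $h=h_0$ and $a=d-4$.
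\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\ob(k)=\Oh(k^d)$, then $\ess_{h_0}(n)\le n^{d+o(1)}$ by Proposition~\ref{prop:obstruction}. By~\eqref{eq:kernel}, the output has at most $k^{d+4+o(1)}$ vertices and edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\omega<d$ on $\mathfrak F$, then Theorem~\ref{thm:upper} gives kernels of size $\Oh(k^{d+5})$. Suppose instead that $\omega$ is unbounded and that all families in $\mathfrak F$ have compressions of bitsize $\Oh(k^c)$, where $c>0$. Choose $\F\in\mathfrak F$ with $\omega(\F)>c+5$, and apply Theorem~\ref{thm:lower} with $d=c+5$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\rho_h:=\limsup_n\log\ess_h(n)/\log n$, so that $1\le\rho_h\le h$ by Lemma~\ref{lem:table}. Proposition~\ref{prop:obstruction} gives $\rho_h\le\omega$ for every $h$, and~\eqref{eq:ob} gives $\omega\le\rho_{h_0}+4$. Hence $\rho$ is finite and $\rho\le\omega\le\rho+4$. The bound on the kernel follows from~\eqref{eq:kernel}. For the lower bound we may assume that $\eps<1$. Choose $h$ with $\rho_h>a:=\rho-\eps/2$. Then $\ess_h(n)\ge n^a$ for infinitely many $n$, and Proposition~\ref{prop:compression} applies with $\eps/2$ in place of $\eps$.
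\end{proof}

\section{Conclusion}

For families of connected graphs that contain a planar graph, we have shown that three exponents lie in a common interval of length four: that of the essential edges, that of the largest obstructions and, under a complexity assumption, that of the best kernel. Small kernels can therefore be obtained by bounding obstructions, and ruled out by constructing them, with no further algorithmic work. Several questions remain.

\begin{itemize}
\item What happens when $\F$ contains disconnected graphs? Both halves of our proof use that $\G$ is closed under disjoint union, so this part of the dichotomy question of~\cite{GJLS} is not settled here.
\item Does $\log\ob_\F(k)/\log k$ always converge? If so, Corollary~\ref{cor:dichotomy} holds under the usual assumption $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
\item Is the optimal degree of a kernel exactly $\omega(\F)$? Can $\omega(\F)$ be computed from $\F$, at least up to an additive constant?
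\item Do the two exponents stay within a universal constant of each other when $\F$ contains no planar graph?
\end{itemize}

\end{document}
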